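\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\D}{{\bf D}}
\newcommand{\df}{{\rm def}}

\begin{document}

\title{Binary Dual Hyperovals in Large Ambient Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For some constant $c>0$ and all large $n$, every rank $n$ dual hyperoval over $\F_2$ spanning a space of dimension at least $n(n+1)/2-cn^2$ is a quotient of the Veronesean, Huybrechts, Buratti--Del Fra or Taniguchi dual hyperoval. In particular, these four are the only ones in dimension $n(n+1)/2$. The number of inequivalent dual hyperovals is estimated throughout this range of dimensions.
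\end{abstract}

\section{Introduction}

A \emph{dual hyperoval} (DHO) \emph{of rank $n$} over $\F_2$ is a set $\D$ of $2^n$ subspaces of dimension $n$ of an $\F_2$-space, any two of which share exactly one nonzero vector and no three of which share any. The span $V$ of its members is its \emph{ambient space}. If a subspace $R$ meets $X+Y$ trivially for all $X,Y\in\D$, then the images of the members in $V/R$ form another DHO, a \emph{quotient} of $\D$. All DHOs in this paper are over $\F_2$; see \cite{Yo2} for background.

Dempwolff and Kantor \cite{DK} constructed superpolynomially many DHOs with $\dim V=2n$. They noted that the number of DHOs of a given rank has not been determined, and that even deciding isomorphism among the known ones appears to be hard. Our aim is to show that both difficulties disappear when $V$ is large: there the DHOs can be classified.

Write $N=n(n+1)/2$. Yoshiara \cite{Yo1} proved that $\dim V\le N+2$. For each $n\ge4$, four pairwise inequivalent DHOs with $\dim V=N$ are known: the Veronesean DHO \cite{TV} and those of Huybrechts \cite{Hu}, Buratti--Del Fra \cite{BF} and Taniguchi \cite{Ta1} (cf.\ \cite{TY}). We call these four \emph{classical}. Del Fra \cite{DF} classified the DHOs of rank $3$. The characterizations that we know of in arbitrary rank need extra hypotheses, either on the subspaces spanned by members \cite{TV,KSS} or on an associated Steiner quadruple system \cite{BF}. We assume only a bound on the dimension.

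\begin{theorem}\label{Main}
There are constants $c>0$ and $n_0$ such that every {\rm DHO} of rank $n\ge n_0$ with $\dim V\ge N-cn^2$ is a quotient of a classical {\rm DHO}.
\end{theorem}

\emph{This covers a positive proportion of all possible ambient dimensions.} The order of magnitude of the term $cn^2$ is best possible, since there are other DHOs in dimension about $n^2/4$ (Section~\ref{Remarks}(a)). As a consequence we can count:

\begin{theorem}\label{Count}
There is a constant $c>0$ such that the following holds for large $n$. There are exactly four inequivalent {\rm DHO}s of rank $n$ with $\dim V\ge N$. For $0\le t\le cn^2$, the number of inequivalent ones with $\dim V=N-t$ lies between $2^{t(N-t)-n^2-n-1}$ and $2^{t(N-t)+4}$.
\end{theorem}

No group is assumed to act, so the algebraic structure has to be extracted from the dimension alone. Section~\ref{Spans} starts from the idea behind Yoshiara's bound, adding members one at a time, but chooses them at random. It shows that a large ambient space leaves little room for unexpected intersections. In Section~\ref{Coordinates} we count additive quadruples, and use the linearity test of Blum, Luby and Rubinfeld \cite{BLR}, in order to describe most members by a single symmetric bilinear map. Section~\ref{ProofMain} deals with the remaining members. The proof is by contradiction, and we do not compute $c$ or $n_0$.

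\section{The classical DHOs}\label{Classical}

Let $S^2G$ be the symmetric square of an $\F_2$-space $G$; every symmetric bilinear map on $G$ factors through it. The map $g\mapsto g^2$ is linear, and we write $G^{(2)}$ for its image. We will use four sets of subspaces.
\begin{itemize}
\item[(V)] For $\dim G=n$: the subspaces $sG$, $0\ne s\in G$, and $G^{(2)}$, in $S^2G$.
\end{itemize}
For the other three let $\dim G=n+1$, let $G_0$ be a hyperplane, $\Omega=G-G_0$ and $e\in G_0$, and let $R_e$ be the subspace $\{g(g+e)\mid g\in G\}$.
\begin{itemize}
\item[(H)] For $e=0$: the images of the $sG$, $s\in\Omega$, in $S^2G/R_0$.
\item[(B)] For $e\ne0$: the images of the $sG$, $s\in\Omega$, in $S^2G/(R_e+\langle e^2\rangle)$.
\item[(T)] For $e\ne0$ and $t_0\in\Omega$: the images of the $sG$, $s\in\Omega-\{t_0\}$, and of $G^{(2)}$, in $S^2G/(R_e+\langle t_0^2\rangle)$.
\end{itemize}
The choices of $G_0,e,t_0$ are immaterial. Each of the four spaces has dimension $N$: we have $\dim R_0=n+1$, while for $e\neq0$ the space $R_e$ has dimension $n$ and contains no nonzero square. We will prove the following

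\begin{proposition}\label{Models}
There are $c>0$ and $n_0$ such that every {\rm DHO} of rank $n\ge n_0$ with $\dim V\ge N-cn^2$ is the image of {\rm(V), (H), (B)} or {\rm(T)} under a linear map onto $V$.
\end{proposition}

This implies Theorem~\ref{Main}. Indeed, for a classical DHO the linear map must be bijective. Since the four classical DHOs are inequivalent, they are exactly (V), (H), (B) and (T). Finally, a linear map carrying one DHO of rank $n$ onto another is injective on the sum of any two members.

\section{Spans of members}\label{Spans}

For distinct $X,Y\in\D$ let $v(X,Y)$ be the nonzero vector of $X\cap Y$, and let $v(X,X)=0$. Then
\begin{equation}\label{Bijection}
\mbox{$Y\mapsto v(X,Y)$ is a bijection $\D\to X$ for each $X\in\D$.}
\end{equation}
For a subspace $U$ of $V$ write $d_U(Z)=\dim(Z\cap U)$. Let
$$m_k=n+(n-1)+\cdots+(n-k+1),\qquad \delta=N+3-\dim V .$$
Random choices are uniform and independent unless stated otherwise.

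\subsection{A dimension inequality}

\begin{lemma}\label{Potential}
Let $\phi(k)=\sum_{i=1}^k i/(1-2^{-i})$. If $U$ is a subspace and $Z$ is a random member, then
\begin{enumerate}
\item[\rm(a)] $\dim V/U\le\E\,\phi\big(n-d_U(Z)\big)$, and
\item[\rm(b)] $\dim U\ge\E\,m_{d_U(Z)}-\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Delta(U)$ be the right side minus the left. Fix $Z$ and let $k=n-d_U(Z)$. By \eqref{Bijection}, a random member $Y$ has $v(Z,Y)\notin U$ with probability $1-2^{-k}$, and in that case $d_{U+Y}(Z)>d_U(Z)$. Hence $\E_Y\phi(n-d_{U+Y}(Z))\le\phi(k)-k$. Since $\dim(U+Y)/U=n-d_U(Y)$, averaging over $Z$ gives $\E_Y\Delta(U+Y)\le\Delta(U)$.

Choose $U$ with $\Delta(U)$ minimal, and maximal subject to this. Then $\Delta(U+Y)=\Delta(U)$ for every $Y$, so that $U$ contains every member. Thus $U=V$ and the minimum is $0$.

(b) We have $\phi(k)=\binom{k+1}2+\sum_{i\le k}i/(2^i-1)<\binom{k+1}2+3$ and $\phi(n)-\phi(n-d)\ge m_d$. Now use (a).
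\end{proof}

Suppose that $d_U(Z)\ge a$, that $a+i\le n$, and that each of $Z_1,\dots,Z_i$ is chosen at random from a set of at least $M$ members. Then
\begin{equation}\label{Growth}
\Prob\big(d_{U+Z_1+\cdots+Z_i}(Z)<a+i\big)\le2^{a+i}/M .
\end{equation}
For, if the inequality $d\ge a+h$ first fails at step $h+1$, then $v(Z,Z_{h+1})$ lies in a previously determined set of $2^{a+h}$ vectors.

\begin{lemma}\label{Loss}
Suppose that $d_U(Z)\ge a$ for all but a proportion $1/n$ of the members, and that $d_U(Z)\ge a+\ell$ for at least $n2^{a+\ell+r}$ members. Then $\dim U\ge m_a+r\ell-\delta-3n$.
\end{lemma}

\begin{proof}
Choose $Z_1,\dots,Z_r$ at random from the latter members, and let $U_i=U+Z_1+\cdots+Z_i$. By \eqref{Growth}, $d_{U_i}(Z_{i+1})\ge a+\ell+i$ with probability at least $1-1/n$. Hence
$$\E\dim U_r\le\dim U+(m_{a+r}-m_a)-r\ell+r .$$
Also by \eqref{Growth}, a random $Z\in\D$ has $d_{U_r}(Z)\ge a+r$ with probability at least $1-2/n$. Thus $\E\dim U_r\ge m_{a+r}-(n+1)-\delta$ by Lemma~\ref{Potential}(b).
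\end{proof}

\subsection{Unexpected intersections}

\emph{From now until the end of Section~{\rm\ref{ProofMain}} we assume that Proposition~{\rm\ref{Models}} is false.} Then there is a sequence of counterexamples with $n\to\infty$ and $\delta=o(n^2)$. All asymptotic notation refers to this sequence, and we pass to subsequences when convenient.

\begin{definition}
A subspace is \emph{small} if its dimension is $o(n)$ and \emph{thin} if its dimension is $o(n^2)$. \emph{Few} means at most $2^{o(n)}$. A set of members is \emph{dense} if it has size $2^{n-o(n)}$. \emph{Most} means all but a proportion $o(1)$. When such a statement involves parameters, the bound is uniform in them.
\end{definition}

By Markov's inequality, a property of most pairs $(x,y)$ holds, for most $x$, for most $y$. We use this without comment.

\begin{corollary}\label{Thin}
If $U$ is thin, then $Z\cap U$ is small for all but few members $Z$.
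\end{corollary}

\begin{proof}
Use Lemma~\ref{Loss} with $a=0$ and $\ell=r=o(n)$, where $r^2/(\dim U+\delta+n)\to\infty$.
\end{proof}

For a tuple $T=(W_1,\dots,W_j)$ of members write
$$U_T=U+W_1+\cdots+W_j,\qquad\df(U;T)=\dim U+m_j-\dim U_T .$$

\begin{lemma}\label{Tail}
Given $j,C\ge1$ and $\eta>0$, there is $\epsilon>0$ such that the following holds for large $n$. If $\dim U\le\epsilon n$ and each entry of $T=(W_1,\dots,W_j)$ is chosen at random from a set of at least $2^{\eta n}$ members, then
$$\Prob\big(\df(U;T)\ge\ell\big)\le2^{-C\ell}\quad\mbox{for all integers }1\le\ell\le\epsilon n .$$
In particular, $\df(0;T)\le0$ for most $T$.
\end{lemma}

\begin{proof}
At most $2^{\epsilon n+1}$ members meet $U$ nontrivially, which settles the case $j=1$. Assume the lemma for $j$, with the constant $3(C+4)$, and let $\epsilon$ be sufficiently small. Suppose that $\df(U;T,Z)\ge\ell$ with probability greater than $p=2^{-C\ell}$, where $Z$ is the $(j+1)$st entry. Let $k=\lceil\ell/3\rceil$.

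Each of the events $\df(U;T)\ge k$, $\df(U;T)<0$ and $U\cap Z\ne0$ has probability at most $p/16$: the first by induction, the second by \eqref{Growth}, and the third as in the case $j=1$. Now
$$\df(U;T,Z)=\df(U;T)+d_{U_T}(Z)-j .$$
Hence at least a proportion $p/4$ of the choices of $Z$ have $U\cap Z=0$ and satisfy
$$\Prob_T\big(\df(U;T)\ge0\ \mbox{ and }\ d_{U_T}(Z)\ge j+2k-1\big)\ge p/4 .$$
Fix such a $Z$ and a subspace $Z'$ of $Z$ of dimension at most $2(j+1)\epsilon n$. Then
$$\dim(U_T\cap Z')=\df(U+Z';T)-\df(U;T),$$
and $\df(U+Z';T)\ge k$ has probability at most $p/16$ by induction. Therefore $\dim\big(Z'+(Z\cap U_T)\big)\ge\dim Z'+j+k$ with probability at least $p/8$.

Let $t=\lceil\epsilon n/\ell\rceil$, so that $t\ell\le2\epsilon n$. Take independent copies $T_1,\dots,T_t$ of $T$ and let $U^*=\sum_iU_{T_i}$. Applying the preceding paragraph $t$ times, we obtain $d_{U^*}(Z)\ge t(j+k)$ with probability at least
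$$(p/4)(p/8)^t\ge\pi:=2^{-3(C+3)\epsilon n}$$
over $Z$ and the $T_i$. Thus, with probability at least $\pi/2$ over the $T_i$, this inequality holds for at least $2^{\eta n}\pi/2$ members. On the other hand, by \eqref{Growth}, the probability that $d_{U^*}<tj$ on more than a proportion $1/n$ of $\D$ is at most $n2^{tj-\eta n}<\pi/2$.

Hence, for some choice of the $T_i$, Lemma~\ref{Loss} applies to $U^*$ with $a=tj$, with $tk\ge\epsilon n/3$ in place of $\ell$, and with $r=\lfloor\eta n/2\rfloor$. It gives
$$\dim U^*\ge m_{tj}+\eta\epsilon n^2/6-o(n^2).$$
However, $\dim U^*\le\epsilon n+tjn\le m_{tj}+2j^2\epsilon^2n^2+\epsilon n$. This is a contradiction for small $\epsilon$. The last assertion holds since $C$ is arbitrary.
\end{proof}

We also need to handle tuples whose entries are not independent. Call a random $j$-tuple of members \emph{diffuse} if it takes each value with probability at most $2^{-jn+o(n)}$.

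\begin{lemma}\label{Saturate}
Let $j$ be fixed and $U_0$ thin. Let $(W_0,\dots,W_j)$ be a random tuple of members such that $(W_1,\dots,W_j)$ is diffuse and the expected codimension of $W_0\cap(U_0+W_1+\cdots+W_j)$ in $W_0$ is $o(n)$. Then there is a thin $U\supseteq U_0$ for which the following hold with probability $1-o(1)$, where $Z$ is an independent random member.
\begin{enumerate}
\item[\rm(a)] $Z\cap(U+W_0+\cdots+W_j)=(Z\cap U)+\langle v(Z,W_1),\dots,v(Z,W_j)\rangle$.
\item[\rm(b)] $\sum_{i=0}^jv(Z,W_i)\in U$, provided that every $j$ of the entries form a diffuse tuple.
\end{enumerate}
\end{lemma}

\begin{proof}
First consider any thin $U$ and any diffuse $j$-tuple. If $Z\cap U$ is small then, by \eqref{Bijection}, only $2^{(j-1)n+o(n)}$ tuples give vectors $v(Z,W_i)$ that are dependent modulo $U$. By Corollary~\ref{Thin}, these $j$ vectors are therefore independent modulo $U$ with probability $1-o(1)$.

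(a) Choose $t=o(n)$ with $tn/(\dim U_0+\delta+n)\to\infty$. Let $U_i$ be the sum of $U_0$ and the entries of $i$ independent copies of $(W_0,\dots,W_j)$. Every $U_i$ with $i\le t$ is thin, and $\E\dim U_t\le(j+o(1))tn$. Since $m_d=(1-o(1))dn$ for $d=o(n)$, Lemma~\ref{Potential}(b) and Corollary~\ref{Thin} give $\E\,d_{U_t}(Z)\le(j+o(1))t$.

Hence there are $i<t$ and a value $U$ of $U_i$ such that the expected increase in $d_U(Z)$ caused by the next copy is at most $j+o(1)$. By the first paragraph this increase is at least $j$ with probability $1-o(1)$. It therefore equals $j$ with probability $1-o(1)$, which proves (a).

(b) By (a), $v(Z,W_0)$ is congruent modulo $U$ to a subsum of $\sum_{i\geq1}v(Z,W_i)$. The first paragraph excludes proper subsums.
\end{proof}

\section{Coordinates}\label{Coordinates}

The goal of this section is the following

\begin{proposition}\label{Bilinear}
There are a space $G$ of dimension at most $n+2$, a symmetric bilinear map $b\colon G\times G\to V$ with zero radical, and a set $S\subseteq G$, such that
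\begin{enumerate}
\item[\rm(a)] the subspaces $B_s:=b(s,G)$, $s\in S$, are distinct members of $\D$ and include most members, and
\item[\rm(b)] a linear map on $G$ that vanishes on most of $S$ is zero.
\end{enumerate}
\end{proposition}

We will use the following result \cite{BLR}: \emph{if a map $f$ between finite $\F_2$-spaces satisfies $f(x+y)=f(x)+f(y)$ for all but a proportion $\eta<1/6$ of the pairs, then $f$ agrees with a linear map outside a proportion $2\eta$ of its domain.} By moving the origin, a map on an affine space whose values sum to $0$ on most quadruples having sum $0$ agrees with an affine map on most points.

\subsection{Additive quadruples}

A tuple $(W_1,\dots,W_r)$ of members is \emph{additive at} $Z\in\D$ if $\sum_iv(W_i,Z)=0$. By \eqref{Bijection}, $Z$ and all but one of the entries determine the remaining entry.

\begin{lemma}\label{Quadruples}
For some $M=2^{n-o(n)}$, the set $\cal P$ of quadruples that are additive at $M$ or more members has size at least $2^{3n-o(n)}$.
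\end{lemma}

\begin{proof}
We first find a subspace of codimension $40$ containing a dense set of members. Choose $k=o(n)$ with $k^2/(\delta+n)\to\infty$, and let $j=n-k$. Take random members $Z_i$ and let $U_i=Z_1+\cdots+Z_i$. By \eqref{Growth}, with probability at least $1-2^{1-k}$ we have $d_{U_i}(Z_{i+1})\ge i$ for all $i\le j$. Hence we can choose $U_j$ so that $\dim U_j\le m_j$ and $d_{U_j}\ge j$ on at least half of $\D$. Then $\dim V/U_j\ge\binom{k+1}2-\delta\ge k^2/3$.

Forty random linear functionals on $V/U_j$ vanish on an expected proportion at least $2^{-40k-1}$ of the members. They are dependent with the much smaller probability at most $2^{40-k^2/3}$. This produces $U$ of codimension $40$ containing a dense set $A$ of members.

For $Q\in A^4$ let $\mu(Q)$ be the number of members at which $Q$ is additive. Since $W\mapsto v(W,Z)$ embeds $A$ in $Z\cap U$, the Cauchy--Schwarz inequality gives at least $|A|^42^{-d_U(Z)}$ quadruples additive at $Z$. As $\phi(i)\le2^{i+1}$, Lemma~\ref{Potential}(a) implies that
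$$\sum_Q\mu(Q)\ge|A|^4\,\E\,2^{n-d_U(Z)}\ge20|A|^4 .$$

If $Q=(W_1,\dots,W_4)$ is additive at $Z$, then $v(W_4,Z)\in W_1+W_2+W_3$. Three members span at most $m_3$ dimensions, so that
$$\mu(Q)\le|W_4\cap(W_1+W_2+W_3)|\le2^{3+\df(0;Q)} .$$
Apply Lemma~\ref{Tail} with $C=2$. The $Q$ with $\df(0;Q)\le\epsilon n$ contribute at most $\big(8+\sum_{\ell\ge1}2^{3-\ell}\big)|A|^4=16|A|^4$ to the sum. Hence the others contribute at least $2^{4n-o(n)}$.

In each of these others, $W_1=W_2$, or $W_3$ meets $W_1+W_2$ in dimension at least $\epsilon n/3$, or $W_4$ meets $W_1+W_2+W_3$ in dimension at least $\epsilon n/3$. By Corollary~\ref{Thin} the first two possibilities involve only $2^{2n+o(n)}$ triples $(W_1,W_2,W_3)$, and so contribute at most $2^{3n+o(n)}$. By the same corollary the third involves at most $2^{3n+o(n)}$ quadruples. Since always $\mu(Q)\le2^n$, the lemma follows.
\end{proof}

\subsection{Linearity modulo a thin subspace}

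Given $X\in\D$, label the members as $Y_x$, $x\in X$, so that $v(X,Y_x)=x$. Write $v(x,y)=v(Y_x,Y_y)$.

\begin{lemma}\label{Lines}
There are $X\in\D$ and a thin subspace $U$ such that
\begin{enumerate}
\item[\rm(a)] $v(x,z)+v(y,z)+v(x+y,z)\in U$ for most $(x,y,z)$, and
\item[\rm(b)] $Y_x\cap(U+Y_y)\subseteq U+\langle v(x,y)\rangle$ for most $(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $(X,X',W,W')$ at random from $\cal P$. Any three entries leave at most $2^n/M$ possibilities for the fourth, so they form a diffuse triple. Each entry has at least $M$ vectors in the sum of the others. By Lemma~\ref{Saturate}(b) there is a thin $U_1$ such that, for most of these quadruples,
$$v(X,Z)+v(X',Z)\in U_1+W+W'\quad\mbox{for most }Z .$$
By Corollary~\ref{Thin}, $H=X'\cap(U_1+W+W')$ is small for most of them. Consequently there are a member $X$ and a dense set $\cal C$ of members $X'$, each of which has such a quadruple and hence such a small subspace $H=H_{X'}$.

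Fix this $X$ and let $\sigma_{x,y}(Z)=v(Y_x,Z)+v(Y_y,Z)+v(Y_{x+y},Z)$. If $X'\in\cal C$ then $x+v(Y_x,X')\in U_1+W+W'$ for most $x$. Hence $\sigma_{x,y}(X')\in H_{X'}$ for most $(x,y)$.

Choose $t=o(n)$ with $t/(1+\max\dim H_{X'})\to\infty$. Take $t$ random pairs $(x,y)$, and let $U_0$ be the sum of the corresponding $3t$ members $Y_x,Y_y,Y_{x+y}$. For a fixed $X'$, at most $\dim H_{X'}$ out of any $t+1$ values $\sigma_{x,y}(X')$ can lie in $H_{X'}$ but outside the span of the other values. By symmetry, a further random pair has $\sigma_{x,y}(X')\in U_0$ with probability $1-o(1)$. Fix the thin subspace $U_0$ so that this holds for most $(x,y,X')$.

For most $(x,y)$ it follows that $Y_{x+y}$ has at least $|{\cal C}|/2$ vectors in $U_0+Y_x+Y_y$. Lemma~\ref{Saturate}(b), with $j=2$, now gives a thin $U$ satisfying (a). Enlarge it, using Lemma~\ref{Saturate}(a) with $j=1$ and $W_0=W_1$ a random member, in order to obtain (b).
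\end{proof}

Fix $X$ and $U$. By \cite{BLR} and Corollary~\ref{Thin} there is a set $\Gamma$, consisting of most $s\in X$, with the following properties for $s\in\Gamma$:
\begin{itemize}
\item $Y_s\cap U$ is small, and
\item there is a linear map $\lambda_s\colon X\to Y_s$ such that $v(s,x)\equiv\lambda_s(x)\pmod U$ for all $x$ in a set $\Gamma_s$ consisting of most of $X$.
\end{itemize}
The map $\lambda_s$ is onto modulo $Y_s\cap U$, so that $N_s:=\lambda_s^{-1}(U)$ is small.

\begin{lemma}\label{Kernels}
There is a small subspace $E$ of $X$ such that $N_s\subseteq E+\langle s\rangle$ for most $s$.
\end{lemma}

\begin{proof}
For most $(s,t)$ the linear map $\lambda_s+\lambda_t+\lambda_{s+t}$ sends most vectors, and hence all vectors, into $U$. For most $(s,t)$ and all $u\in N_s$ it follows that
$$\lambda_t(u)\in Y_t\cap(U+Y_{s+t})\subseteq U+\langle\lambda_t(s+t)\rangle ,$$
so that $u\in N_t+\langle s+t\rangle$. Fix a suitable $t$ and let $E=N_t+\langle t\rangle$.
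\end{proof}

\subsection{Removing the thin subspace}

Call a tuple of members \emph{null} if it is additive at most members (with the $o(1)$ supplied by the next lemma).

\begin{lemma}\label{ZeroOne}
Let $x_1,\dots,x_r\in\Gamma$ with $r\le12$. If $\tau(y):=\sum_iv(x_i,y)$ vanishes for at least $2^{2n/3}$ elements $y$ of $\bigcap_i\Gamma_{x_i}$, then $(Y_{x_1},\dots,Y_{x_r})$ is null.
\end{lemma}

\begin{proof}
On $\bigcap_i\Gamma_{x_i}$ the map $\tau$ agrees with $\sum_i\lambda_{x_i}$ modulo the small subspace $\sum_i(Y_{x_i}\cap U)$. Modulo that subspace, this linear map has a kernel of size at least $2^{2n/3}$. Hence $\tau$ takes at most $2^{n/3+o(n)}$ values on $\bigcap_i\Gamma_{x_i}$. Since $\tau(y)\in Y_y$, each nonzero value is taken at most twice.
\end{proof}

\begin{lemma}\label{Graph}
There are $Z\in\D$ and $\gamma\colon\D\to\F_2$ with the following property, where $\widehat Y=(v(Z,Y),\gamma(Y))\in Z\oplus\F_2$. For $r\in\{4,6,12\}$, most of the $r$-tuples of members satisfying $\sum_i\widehat Y_i=0$ are null.
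\end{lemma}

\begin{proof}
Let $s\in\Gamma$ satisfy Lemma~\ref{Kernels}. Choose a linear map $\nu\colon Y_s\to X$ with $\lambda_s\nu(z)\equiv z\pmod U$ for all $z\in Y_s$. For $x\in\Gamma_s$ we have $x\equiv\nu(v(s,x))\pmod{N_s}$, so that
$$x\equiv\nu(v(s,x))+\gamma_s(x)s\pmod E$$
for some $\gamma_s(x)\in\F_2$. Set $\gamma_s(x)=0$ for all other pairs $(s,x)$.

Choose $s,x_1,\dots,x_{r-1}$ at random, and define $x_r$ by $\sum_iv(s,x_i)=0$. Every pair $(s,x_i)$ is uniformly distributed. Thus, for most choices, $s$ is as above and $x_i\in\Gamma\cap\Gamma_s$ and $s\in\Gamma_{x_i}$ for all $i$. Given $x_1,\dots,x_{r-1}$, call $s$ \emph{relevant} if these conditions hold and also $\sum_i\gamma_s(x_i)=0$.

If $s$ is relevant then $\sum_ix_i\in E$, so that the relevant $s$ produce at most $|E|$ values of $x_r$. With at most $|E|2^{2n/3}$ exceptions, a relevant $s$ therefore shares its $x_r$ with at least $2^{2n/3}$ relevant elements, and then the tuple is null by Lemma~\ref{ZeroOne}. Consequently, the probability that $\sum_i\gamma_s(x_i)=0$ but the tuple is not null is $o(1)$.

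Fix $s$ such that this remains true for all three values of $r$, and let $Z=Y_s$ and $\gamma(Y_x)=\gamma_s(x)$. View $\gamma$ as a function on $Z$ using \eqref{Bijection}, and let $c_\chi$ be the normalized Fourier coefficients of $(-1)^\gamma$. Among the tuples additive at $Z$, the proportion on which $\gamma$ sums to $0$ is $\frac12(1+\sum_\chi c_\chi^r)\ge\frac12$. The lemma follows.
\end{proof}

After passing to a subsequence there are two cases.
\begin{itemize}
\item If $\max|c_\chi|\to1$, then $\gamma$ agrees with an affine function on most of $Z$. Let $\cal A$ be the graph of that affine function.
\item Otherwise $\max|c_\chi|\le1-\kappa$ for a constant $\kappa>0$. Let ${\cal A}=Z\oplus\F_2$.
\end{itemize}
Let $S$ consist of the $\widehat Y$ lying in the affine space $\cal A$. It represents most members, and most $r$-tuples in $S$ with sum $0$ are null for $r\in\{4,6,12\}$. Moreover,
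\begin{equation}\label{Three}
\mbox{for all $g\in\cal A$, }\quad|{\cal A}|\cdot\Prob(s_1+s_2+s_3=g)\ \mbox{ lies between positive constants,}
\end{equation}
where the $s_i\in S$ are random. In the first case this holds since $S$ is most of $\cal A$. In the second case it holds since $\sum_\chi|c_\chi|^3\le1-\kappa$. In particular, \emph{an affine map vanishing on most of $S$ vanishes on most of $\cal A$, and hence is zero.}

\begin{lemma}\label{Extend}
Let $f$ be a map from $S$ to a finite $\F_2$-space. If the values of $f$ sum to $0$ on most $r$-tuples having sum $0$, for $r\in\{4,6,12\}$, then $f$ agrees on most of $S$ with an affine map on $\cal A$.
\end{lemma}

\begin{proof}
For $g\in\cal A$ let $F(g)$ be the most frequent value of $f(s_1)+f(s_2)+f(s_3)$ over the representations $g=s_1+s_2+s_3$. We use \eqref{Three} in each of the following steps. By the case $r=6$, for most $g$ this value is taken by most representations. By the case $r=12$, the values of $F$ sum to $0$ on most quadruples of $\cal A$ having sum $0$, so that $F$ agrees with an affine map on most of $\cal A$. By the case $r=4$, $f=F$ on most of $S$.
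\end{proof}

\noindent\emph{Proof of} Proposition~\ref{Bilinear}.
For most $Y$, Lemma~\ref{Extend} applies to the map $\widehat{Y'}\mapsto v(Y,Y')$. It produces an affine map $\psi_Y\colon{\cal A}\to Y$ with $\psi_Y(\widehat{Y'})=v(Y,Y')$ for most $Y'$. Set $\psi_Y=0$ for the other $Y$.

For most $r$-tuples in $S$ with sum $0$, the affine map $\sum_i\psi_{Y_i}$ vanishes on most of $S$ and hence is zero. Thus Lemma~\ref{Extend} also applies to $\widehat Y\mapsto\psi_Y$. We obtain a biaffine map $b$ on ${\cal A}\times{\cal A}$ with $b(\widehat Y,\cdot)=\psi_Y$ for most $Y$. It is symmetric on most of $S\times S$, and hence everywhere.

View $\cal A$ as an affine hyperplane, missing $0$, of a space $G$ of dimension at most $n+2$, and extend $b$ bilinearly. For most $Y$ the subspace $b(\widehat Y,G)$ of $Y$ contains most of $Y$, and so equals $Y$. Delete the other elements from $S$ and factor out the radical of $b$. \qed

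\section{Proof of Theorem~\ref{Main}}\label{ProofMain}

We keep the notation of Proposition~\ref{Bilinear}, and write $B_t=b(t,G)$ for all $t\in G$. Note that $b(s,t)\in B_s\cap B_t$, and that $g\mapsto b(g,g)$ is linear. Let $\Sigma$ be the image of this linear map.

Call a triple $(t,w,w')$ in $S$ \emph{tight} if $b(t,w),b(t,w')$ is a basis of $B_t\cap(B_w+B_{w'})$. Most triples are tight by Lemma~\ref{Tail}. Since the kernel of $b(t,\cdot)$ has size at most $4$,
\begin{equation}\label{Nine}
\begin{array}{l}
\mbox{if $y\in B_t$ lies in $B_w+B_{w'}$ for nine tight triples $(t,w,w')$}\\
\mbox{having the same sum $w+w'=u$, then $y\in\{0,b(t,u)\}$.}
\end{array}
\end{equation}

\begin{lemma}\label{Cases}
After deleting at most one element of $S$, one of the following holds.
\begin{enumerate}
\item[\rm(i)] $\dim G=n$.
\item[\rm(ii)] $\dim G=n+1$, and there are a hyperplane $G_0$ and $e\in G_0$ such that $S\subseteq G-G_0$ and $b(g,g)=b(g,e)$ for all $g\in G$.
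\end{enumerate}
\end{lemma}

\begin{proof}
We start with an observation. Suppose that $f$ is linear, that $f(t)\in B_t$ for all $t\in S$, and that $f$ vanishes on a proportion of $S$ bounded away from $0$. Then the image of $f$ has bounded size, and each nonzero value is taken at most twice on $S$. Hence $f=0$ by Proposition~\ref{Bilinear}(b).

Assume that $\dim G>n$. The equation $s+t=w+w'$ has at least $|S|^4/|G|\ge|S|^3/5$ solutions in $S$, and $(t,w,w')$ is tight in most of them. Hence there is $s\in S$ such that, for a proportion of the $t\in S$ bounded away from $0$, at least nine tight triples $(t,w,w')$ have $w+w'=s+t$.

Let $k\ne0$ with $b(s,k)=0$. For these triples $b(t,k)=b(w,k)+b(w',k)$, so that $b(t,k)\in\{0,b(t,s+t)\}$ by \eqref{Nine}. Since $b$ has zero radical, the observation shows that the first possibility holds for a proportion $o(1)$ of the $t$. Applied to $f(t)=b(t,t)+b(t,s+k)$, it then gives $b(g,g)=b(g,e)$ for all $g$, where $e=s+k$. This identity determines $e$, and hence $k$. Thus $\dim G=n+1$.

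Delete $e$ from $S$ if necessary. For each $s\in S$ the kernel of $b(s,\cdot)$ is now $\langle s+e\rangle$. If $s+t+u=e$ with $s,t,u\in S$, then $s,t,u$ are distinct and $b(s,t)=b(s,u)$ is a nonzero vector in three members. Hence $T=S+e$ is disjoint from $T+T$, and $|T+T|\le|G|-|T|<\frac32|T|$.

It is standard that $T+T$ is then a subspace. Namely, for $u=t+t'\in T+T$ we have
$$|T\cap(T+u)|=|(T+t)\cap(T+t')|\ge2|T|-|T+T|>|T|/2,$$
so that $T+u$ meets $T+u'$ for all $u,u'\in T+T$. By its size, $G_0=T+T$ is a hyperplane, and $T\subseteq G-G_0$. Since $S$ spans $G$ we must have $e\in G_0$.
\end{proof}

In case (i) let $\Omega=G$ and $e=0$. In case (ii) let $\Omega=G-G_0$. Then $|\Omega|=2^n$, and $B_t=b(t,\Omega)$ has dimension at most $n$ for each $t\in\Omega$. Enlarge $S$ so that it consists of \emph{all} $t\in\Omega$ with $B_t\in\D$. Then
\begin{equation}\label{Param}
\mbox{$t\mapsto b(s,t)$ is a bijection $\Omega\to B_s$ for each $s\in S$.}
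\end{equation}
Distinct $t,t'\in S$ still give distinct members, since $b(s,t)$ and $b(s,t')$ are distinct and nonzero for most $s$.

Call $Y\in\D$ \emph{exceptional} if it is not one of the $B_s$, $s\in S$. The number of exceptional members is $|\Omega-S|$. At most one member lies in $\Sigma$, since $\dim\Sigma\le n+1$. If $Y$ is exceptional and $s\in S$ then, as no three members share a nonzero vector,
\begin{equation}\label{Tau}
v(Y,B_s)=b(s,\tau(s))\quad\mbox{with }\ \tau(s)\in(\Omega-S)\cup\{s\}.
\end{equation}

\begin{lemma}\label{Few}
There are few exceptional members.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are at least $2^{\eta n}$ exceptional members not lying in $\Sigma$, for a fixed $\eta>0$. By Lemma~\ref{Tail} one of them, $Y$, meets $B_{s_1}+B_{s_2}+B_{s_3}$ in dimension at most $3$ for most $(s_1,s_2,s_3)$. Let $f(s)=v(Y,B_s)$ and $s_4=s_1+s_2+s_3$.

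For most triples, $s_4\in S$ and any three of the $f(s_i)$ are independent, by \eqref{Bijection}. Since $B_{s_4}\subseteq B_{s_1}+B_{s_2}+B_{s_3}$, it follows that $\sum_{i=1}^4f(s_i)=0$. In the notation of \eqref{Tau}, this says that
$$\sum_{i=1}^3b\big(s_i,\tau(s_i)+\tau(s_4)\big)=0 .$$
Fix $s_1,s_4$ and vary $s_2$. By \eqref{Nine}, the first summand is $0$ or $b(s_1,s_1+s_4)$ for most $(s_1,s_4)$.

Now fix a suitable $s_4$, and let $t=\tau(s_4)$ and $u=s_4+t$. For most $s$ we have $s+u\in S$ and
$$f(s)\in\{b(s,t),\,b(s,s+u)\}.$$
If $u\ne0$, the second possibility puts $f(s)$ in three members. Hence most of $Y$ lies in $B_t$, and $Y=B_t$ is not exceptional. If $u=0$, then $t\in S$ and the first possibility puts $f(s)$ in three members (for $s\neq t$). Hence $Y\subseteq\Sigma$. Both conclusions are contradictions.
\end{proof}

Let $\cal F$ consist of the linear maps $b(\cdot,t)$, $t\in\Omega-S$, together with $g\mapsto b(g,g)$. By Lemma~\ref{Few} there are few of these.

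\begin{lemma}\label{Disjoint}
If $f,f'$ are distinct members of $\cal F$, then $f(G)\cap f'(G)$ is small.
\end{lemma}

\begin{proof}
We claim that $B_s\cap f(G)=\langle f(s)\rangle$ for all but few $s\in S$. Discard the few $s$ for which $B_s$ contains a nonzero vector of the form $f(e)$ or $f(t)$, $t\in\Omega-S$. Let $y\in B_s\cap f(G)$. After adding $f(s)$ if necessary, we may assume that $y=f(s')$ with $s'\in\Omega$.

If $s'\notin S$ then $y=0$, and if $s'\in\{s,s+e\}$ then $y=f(s)$. Otherwise $y\in B_s\cap B_{s'}=\{0,b(s',s)\}$. Here $y=b(s',t)$ with $t\in(\Omega-S)\cup\{s'\}$, so that $t\neq s$ and $y=0$ by \eqref{Param}. This proves the claim.

We may assume that $f'=b(\cdot,t)$ with $t\in\Omega-S$. Each vector of $f'(G)$ has the form $b(s,t)$, $s\in\Omega$. If this vector lies in $f(G)$ then, for all but few $s$, we have $s\in S$ and the vector is $0$ or $f(s)$. The latter is impossible by \eqref{Param}.
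\end{proof}

\noindent\emph{Proof of} Proposition~\ref{Models}.
Let $Y$ be exceptional. By \eqref{Tau} and Lemma~\ref{Few}, all but few vectors of $Y$ lie in $\bigcup_{f\in\cal F}f(G)$. By Lemma~\ref{Disjoint}, at most one of the subspaces $Y\cap f(G)$ has dimension at least $2n/3$. The others cover only $2^{2n/3+o(n)}$ vectors. Hence $Y\subseteq f(G)$ for some $f$. Since $Y\neq B_t$ for all $t\in\Omega$, we have $Y\subseteq\Sigma$. Thus, \emph{there is at most one exceptional member, and $|\Omega-S|\le1$.}

It remains to identify the image of the map $S^2G\to V$ induced by $b$.
\smallskip

\emph{Case} (i). Here $0\notin S$, so there is an exceptional member. It equals $\Sigma$ since $\dim\Sigma\le n$. Hence $\D$ is an image of (V).
\smallskip

\emph{Case} (ii) \emph{with $e=0$.} Here $\Sigma=0$, so that $S=\Omega$ and $\D$ is an image of (H).
\smallskip

\emph{Case} (ii) \emph{with $e\ne0$.} The induced map vanishes on $R_e$. Suppose that $s,s+e\in S$. Then $b(s,s+e)=0$, so that
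$$v(B_s,B_{s+e})=b(s,u)\quad\mbox{with }\ u\in(\Omega-S)\cup\{s\},$$
since any other $u$ would put this vector in a third member $B_u$. The same holds with $s$ and $s+e$ interchanged.

If $S=\Omega$, it follows that $b(s,s)=b(s+e,s+e)$. Thus $b(e,e)=0$, and $\D$ is an image of (B).

Finally, let $S=\Omega-\{t_0\}$ and let $Y\subseteq\Sigma$ be the exceptional member. By \eqref{Tau} and Lemma~\ref{Disjoint}, $v(Y,B_s)=b(s,s)$ for all but few $s$. Choose $s$ such that this holds for both $s$ and $s+e$. Then $u=s$ is excluded above, and
$$b(s,t_0)=v(B_s,B_{s+e})=b(s+e,t_0).$$
Hence $b(t_0,t_0)=b(e,t_0)=0$. Now $\dim\Sigma\le n$, so that $Y=\Sigma$ and $\D$ is an image of (T).
\smallskip

In every case this contradicts the choice of our sequence of counterexamples. Proposition~\ref{Models} follows, and with it Theorem~\ref{Main}. \qed

\section{Proof of Theorem~\ref{Count}}

Take $c<1/4$ as in Theorem~\ref{Main}. The first assertion is immediate from that theorem. The number of $t$-subspaces $R$ of an $N$-space lies between $2^{t(N-t)}$ and $2^{t(N-t)+2}$. Since there are four classical DHOs, this proves the upper bound.

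For the lower bound, fix a classical DHO $\widehat\D$. The sums of two members cover at most $2^{4n}$ vectors, and each nonzero vector lies in a random $R$ with probability at most $2^{t-N}$. Hence at least half of the subspaces $R$ produce quotients.

A linear map $\pi$ carrying $\widehat\D$ onto a given DHO is determined by its restriction to one member $X$. For, $\pi(Y)$ is the second member containing $\pi(v(X,Y))$ when $Y\neq X$, and $\pi(v(Y,Z))=v(\pi(Y),\pi(Z))$ for all $Y,Z$. There are at most $2^n\cdot2^{n^2}$ possible restrictions. Thus, at most $2^{n^2+n}$ subspaces $R$ give equivalent quotients. \qed

\section{Concluding remarks}\label{Remarks}

(a) Theorem~\ref{Main} fails for $c\ge1/4$. This is shown by an example of the kind constructed by Taniguchi \cite{Ta2}. Let $L=\F_4^l$, let $\omega\in\F_4-\F_2$, and let $P=\F_2\oplus L$, of $\F_2$-dimension $n=2l+1$. Define an $\F_2$-bilinear map from $P\times P$ to the symmetric square of $L$ over $\F_4$ by
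$$\beta\big((\alpha,a),(\xi,y)\big)=ay+\omega\xi a^2+\omega\alpha y^2 .$$
For $p\neq0$ the kernel of $\beta(p,\cdot)$ has a unique nonzero vector $k(p)$. Namely, $k(1,0)=(1,0)$, while $k(0,a)=(1,\omega a)$ and $k(1,a)=(0,\omega^{-1}a)$ for $a\neq0$. Since $k$ is a permutation, the graphs of the maps $\beta(p,\cdot)$, $p\in P$, form a DHO. Its ambient dimension is $n+(n^2-1)/4$.

For half of the pairs $Y,Y'$ of members, the bijection $v(Y,Z)\mapsto v(Y',Z)$ is, apart from boundedly many vectors, affine on each of two halves of $Y$, with different linear parts $\omega$ and $\omega^{-1}$. In a quotient of a classical DHO this bijection agrees with a single affine map on most of $Y$, for most pairs. Hence the example is not such a quotient when $n$ is large. It would be interesting to know whether every $c<1/4$ works.

\medskip
(b) Our argument gives no information in small rank. In particular, we do not know whether the four classical DHOs are the only ones with $\dim V=N$ for every $n\ge4$.

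\medskip
(c) The number of orthogonal DHOs in dimension $2n$, studied in \cite{DK}, remains undetermined. What Theorem~\ref{Main} says about a DHO of large rank in a small space is a dichotomy: either it is a quotient of a classical DHO, or each of its covers has dimension less than $N-cn^2$.

\medskip
(d) We have not treated fields $\F_q$ with $q>2$. There one would expect only quotients of the Veronesean DHO to occur in the same range of dimensions, and hence no DHO at all for odd $q$.

\end{document}
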